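\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Cartesian powers of substitutions]{Kakutani equivalence between Cartesian powers of substitutions and interval exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
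We compare, up to Kakutani equivalence, the Cartesian powers of a weakly mixing primitive substitution whose Perron eigenvalue has another Galois conjugate outside the unit circle. We prove that these powers are pairwise inequivalent and that only the first one is loosely Bernoulli. When the characteristic polynomial is irreducible, Ratner's invariant of the $k$-th power equals $k-1$. The same holds for the interval exchanges of periodic type coded by these substitutions.
\end{abstract}
\maketitle

\section{Introduction}

This article is about the \emph{Cartesian powers} $S^{\times k}=S\times\dots\times S$ of a substitutive subshift $(X,S)$ and their classification up to \emph{Kakutani equivalence}. Two ergodic automorphisms are Kakutani equivalent if they have isomorphic induced transformations. In zero entropy, those equivalent to an irrational rotation are called \emph{loosely Bernoulli}. J. Feldman \cite{Fe} and A. Katok \cite{Ka} characterized them by means of the $\bar f$ distance between words. Every system of finite rank is loosely Bernoulli \cite{ORW}, so the theory does not distinguish any two substitutions or interval exchanges. It may still distinguish their products.

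The model results are due to M. Ratner. She proved that the horocycle flow of a compact surface is loosely Bernoulli \cite{Ra1} and that its square is not \cite{Ra2}. She then introduced a numerical invariant $e$ and used it to show that the Cartesian powers are pairwise inequivalent \cite{Ra3}. Later, A. Kanigowski, K. Vinhage and D. Wei \cite{KVW} studied this invariant for general unipotent flows, and Kanigowski and Wei \cite{KW} treated products of Kochergin flows with different exponents.

In finite rank both behaviors occur. D. Ornstein, D. Rudolph and B. Weiss \cite{ORW} built a rank one map whose square is not loosely Bernoulli, and A. Kanigowski and T. de la Rue \cite{KdR} found two staircase maps whose product is not. On the other side, there are zero entropy maps with loosely Bernoulli square that are mixing \cite{Ge}, smooth \cite{GK}, or both \cite{Tr}. The rank one examples rely on unbounded cutting parameters. This leaves the problem of whether Ratner's theorems hold for self-similar systems such as substitutions and interval exchanges of periodic type. To our knowledge, the literature contains no interval exchange whose square is shown not to be loosely Bernoulli, and no substitution or interval exchange whose powers are shown to be pairwise inequivalent.

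We solve this problem for every weakly mixing primitive substitution whose Perron eigenvalue is neither a Pisot nor a Salem number. We prove that
\[
e(S^{\times k})+1-\alpha\le e(S^{\times(k+1)})\le k\qquad(k\ge1),
\]
where $\alpha\in[0,1)$ is read off the incidence matrix and vanishes when its characteristic polynomial is irreducible (Theorem \ref{thm:invariant}). So the powers are pairwise inequivalent and only the first is loosely Bernoulli (Corollary \ref{cor:main}). This applies to explicit interval exchanges (Example \ref{ex:iet}). The method does not cover Pisot or Salem eigenvalues, and for $\alpha>0$ it gives only bounds on $e$.

The proof adapts the argument by which B. Host and F. Parreau \cite{HP}, and C. Cabezas \cite{Ca} in higher dimension, show that measurable factor maps between substitutions are continuous. They desubstitute the map repeatedly and find that the renormalized maps approach a finite list of local rules. Distinct rules are separated, so approximate equalities become exact. We renormalize an $\bar f$-matching in the same way. The finite list is now a set of algebraic offsets (Proposition \ref{prop:finite}), obtained from an extreme point argument in the spirit of the extremally permutative substitutions of \cite{Ca}. Unlike a factor map, a matching can leave the list at some levels and return to it. The main work is to show that a typical matched site does so at only $O(\log n)$ of the first $n$ levels.

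We also borrow several other ideas. Counting matched sites scale by scale goes back to Ratner \cite{Ra2}. The H\"older functions of Section \ref{sec:flat} are those of \cite{DKT,Bu}, and an expanding Galois conjugate was used for spectral estimates in \cite{BS}. Lemma \ref{lem:sep} is Garsia's argument \cite{Ga}, Lemma \ref{lem:holes} is a mean porosity estimate as in \cite{KR}, and Lemma \ref{lem:gap} uses the gap principle for sparse expansions found in \cite{St}.

Section \ref{sec:setting} gathers the definitions. Section \ref{sec:flat} produces the finite list of offsets. In Section \ref{sec:match} we bound the measure of $\bar f$-balls (Theorem \ref{thm:ball}), and in Section \ref{sec:app} we deduce the results on Kakutani equivalence.

\section{General setting and notions}\label{sec:setting}

\subsection{Kakutani equivalence}
A \emph{matching} between two words $u,v$ of length $N$ is a pair of sequences $i_1<\dots<i_r$ and $j_1<\dots<j_r$ with $u_{i_h}=v_{j_h}$ for all $h$. The distance $\bar f(u,v)$ is $1-r/N$ for the largest possible $r$.

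Let $T$ be an automorphism of a probability space and let $P$ be a finite partition. We write $\bar f^P_N(z,z')$ for the distance between the $P$-names of length $N$ of $z$ and $z'$. Let $K_N(P,\varepsilon)$ be the least number of open $\bar f_N^P$-balls of radius $\varepsilon$ that cover a set of measure greater than $1-\varepsilon$. \emph{Ratner's invariant} is
\[
e(T)=\sup_{P}\ \sup_{\varepsilon>0}\ \liminf_{N\to\infty}\frac{\log K_N(P,\varepsilon)}{\log N}.
\]
If $T$ is loosely Bernoulli of zero entropy, then $K_N(P,\varepsilon)=1$ for large $N$ \cite{Fe,Ka,ORW}, so $e(T)=0$. The next lemma is the discrete time version of a result in \cite{Ra3}.

\begin{lemma}\label{lem:ratner}
Kakutani equivalent ergodic automorphisms have the same invariant $e$.
\end{lemma}

\begin{proof}
We show that $e(T_A)=e(T)$ when $A$ has measure $a>0$. By the ergodic theorem, most orbit segments of length $N$ visit $A$ about $aN$ times.

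Given a partition $Q$ of $A$, put $P=Q\cup\{A^c\}$. Erasing the letter $A^c$ turns typical $P$-names at distance less than $\varepsilon$ into $Q$-names at distance at most $\varepsilon/a+o(1)$. Hence $e(T_A)\le e(T)$.

Conversely, fix $P$ and $\varepsilon$. Choose $L$ such that the excursions from $A$ longer than $L$ cover measure less than $\varepsilon$. Let $Q$ record the $P$-name of each excursion of length at most $L$. Typical $Q$-names at distance less than $\varepsilon/L$ come from $P$-names at distance $O(\varepsilon)$. The excursions starting in a set of measure less than $\varepsilon/L$ cover measure at most $2\varepsilon$. Hence $e(T)\le e(T_A)$.
\end{proof}

\subsection{Substitutions}
Let $\zeta$ be a primitive substitution on a finite alphabet $\A$. Let $(X,S)$ be its two-sided subshift, which is minimal and has a unique invariant probability measure $\mu$ \cite{Qu}. A word is \emph{legal} if it occurs in $X$. Let $\theta$ be the Perron eigenvalue of the incidence matrix $M$. Throughout the article we assume:
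\begin{equation}\tag{H}\label{H}
\theta\text{ has a Galois conjugate }\lambda\ne\theta\text{ with }|\lambda|>1.
\end{equation}
Then $|\lambda|<\theta$. Let $u\mapsto u^*$ be the embedding of $\Q(\theta)$ in $\mathbb C$ that sends $\theta$ to $\lambda$. The letters $C$ and $c$ denote positive constants that depend only on $\zeta$ and $\lambda$.

Since $\theta$ is irrational, $X$ is aperiodic. By Moss\'e's recognizability theorem \cite{Mo}, every $z\in X$ is cut in a unique way into words $\zeta^j(a)$ whose types $a$ form a sequence of $X$. We call these words the \emph{$j$-blocks} of $z$. Their lengths lie between $c\theta^j$ and $C\theta^j$, and each $(j+1)$-block is a union of $j$-blocks. Let $P_j$ be the finite partition of $X$ given by the type of the $j$-block containing the origin and the position of the origin in it.

Define the \emph{weight} of a word by $\ell(w)=\lim_n\theta^{-n}|\zeta^n(w)|$. It is additive, it is positive on letters, and $\ell(\zeta(w))=\theta\ell(w)$. The weight is the spectral projection of the length function onto the simple eigenvalue $\theta$. This projection is a polynomial in $M$ with coefficients in $\Q(\theta)$. So $\ell(w)\in\Q(\theta)$, and the conjugates of $\ell$ are the projections of the length onto the conjugates of $\theta$.

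Let $\Lambda$ be the maximum of $1$ and the moduli of the eigenvalues of $M$ that are not conjugate to $\theta$. Put
\[
\alpha=\frac{\log\Lambda}{\log\theta}\in[0,1),\qquad \beta=\frac{\log|\lambda|}{\log\theta}\in(0,1).
\]
A nonempty legal word $w$ is a concatenation of blocks, with at most $C$ of each level $j\le\log_\theta|w|+C$. Summing over the levels gives, for some $\gamma\in(0,1)$,
\begin{equation}\label{eq:weights}
\begin{gathered}
|\ell(w)^*|\le C|w|^\beta,\qquad \bigl|\ell(w)-|w|\bigr|\le C|w|^\gamma,\\
\bigl|\Tr\ell(w)-|w|\bigr|\le C|w|^\alpha(1+\log|w|)^C,
\end{gathered}
\end{equation}
where $\Tr$ is the trace from $\Q(\theta)$ to $\Q$.

\subsection{Separation of algebraic numbers}
Let $D$ be the degree of $\theta$.

\begin{lemma}\label{lem:sep}
For each finite set $\mathcal E\subset\Q(\theta)$ there is $B>1$ with the following properties.
\begin{enumerate}
\item A nonzero sum of at most $H$ elements of $\mathcal E$ has modulus at least $B^{-1}H^{1-D}$.
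\item A nonzero number $\sum_{h=0}^te_h\theta^h$ with $e_h\in\mathcal E$ has modulus at least $B^{-t-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply by a common denominator of $\mathcal E$. The result is a nonzero algebraic integer, so the product of its conjugates has modulus at least $1$. Each conjugate is $O(H)$ in the first case and $O(\theta^t)$ in the second.
\end{proof}

\section{The conjugate function of a substitution and its flat states}\label{sec:flat}

For a legal word $v$, let $\Phi_v\colon[0,\ell(v)]\to\mathbb C$ be the continuous function such that
\[
\Phi_v(s)=s^*\quad\text{whenever } s=\theta^{-n}\ell(p),\ n\ge0,\ p\text{ a prefix of }\zeta^n(v).
\]
These points are dense. By \eqref{eq:weights}, they satisfy
\begin{equation}\label{eq:holder}
|\Phi_v(s)-\Phi_v(s')|\le C|s-s'|^\beta ,
\end{equation}
so $\Phi_v$ exists and \eqref{eq:holder} holds everywhere. If $vv'$ is legal, then $\Phi_{vv'}$ extends $\Phi_v$. Moreover,
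\begin{equation}\label{eq:self}
\Phi_{\zeta(v)}(\theta s)=\lambda\Phi_v(s),\qquad \Phi_{vv'}(\ell(v)+s)=\ell(v)^*+\Phi_{v'}(s).
\end{equation}
If $pa$ is a prefix of $\zeta^n(v)$, we call $\theta^{-n}[\ell(p),\ell(pa)]$ an \emph{$n$-tile} of $v$ of type $a$.

Let $\ell_{\min}$ and $\ell_{\max}$ be the extreme weights of letters, and fix an integer $L\ge2\ell_{\max}/\ell_{\min}$. For a legal word $v=v_{-L}\cdots v_L$ put $\varphi_v(t)=\Phi_v(\ell(v_{-L}\cdots v_{-1})+t)$. We use the signs $(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=(1,-1,-1,1)$.

\begin{definition}
A \emph{state} $\omega=(v_i,t_i)_{i=1}^4$ consists of four legal words $v_i$ of length $2L+1$, with central letters $a_i$, and four numbers $t_i\in[0,\ell(a_i)]$. We put
\[
\Delta(\omega)=\sum_i\sigma_it_i,\qquad F_\omega(u)=\sum_i\sigma_i\varphi_{v_i}(t_i+u),\qquad I_\omega=[-t_1,\ell(a_1)-t_1].
\]
The state is \emph{flat} if $F_\omega$ is constant on $I_\omega$.
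\end{definition}

The states form a compact space, and the oscillation of $F_\omega$ on $I_\omega$ is continuous in $\omega$. The following result plays the role of the finite list of sliding block codes in \cite{HP,Ca}.

\begin{proposition}\label{prop:finite}
The set $\D=\{\Delta(\omega):\omega\text{ flat}\}$ is a finite subset of $\Q(\theta)$ containing $0$.
\end{proposition}

We need two lemmas. Put $(\tau^rf)(s)=f(s+r)$. The finite sums $Q=\sum_kq_k\tau^{r_k}$, with $q_k\in\Z\setminus\{0\}$ and distinct $r_k\in\R$, form an integral domain $\mathcal R$. The \emph{radius} of $Q$ is $\max_k|r_k|$.

\begin{lemma}\label{lem:noeq}
For every $\rho>0$ there is $r>0$ such that, if $v$ is legal and $Q\in\mathcal R\setminus\{0\}$ has radius at most $r$, then $Q\Phi_v$ is not affine on any interval of length $\rho$ in $[0,\ell(v)]$ on which it is defined.
\end{lemma}

\begin{proof}
By minimality we can choose $n$ such that, for every legal $v$, any interval of length $\rho/2$ in $[0,\ell(v)]$ contains two consecutive $n$-tiles of each legal pair of types. Take $r\le\rho/4$ with $6r\theta^n<\ell_{\min}$.

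Suppose that $Q\Phi_v$ is affine on an interval of length $\rho$. Replace $Q$ by $(\tau^r-1)^2Q$. Now $Q$ is nonzero, has radius at most $3r$ and has coefficient sum zero, and $Q\Phi_v=0$ on an interval of length $\rho/2$. Let $Q'$ be obtained from $Q$ by multiplying all shifts by $\theta^n$. A value of $Q'\Phi_w$ involves only increments of $\Phi_w$ within two consecutive $0$-tiles. By \eqref{eq:self} and the choice of $n$, we get $Q'\Phi_w=0$ for every legal $w$, at every point whose $3r\theta^n$-neighborhood lies in $[0,\ell(w)]$.

Take $z\in X$ and let $\Phi$ be the common extension to $[0,\infty)$ of the functions $\Phi_{z_0\cdots z_k}$. Choose $i>0$ with $z_i=z_0$ and put $q=\ell(z_0\cdots z_{i-1})$. The function $H(s)=\Phi(s+q)-\Phi(s)-q^*$ vanishes on $[0,\ell_{\min}]$, and $Q'H=0$ on $[3r\theta^n,\infty)$. Solve this equation for the term with the largest shift. It expresses $H(s)$ through values at points to the left of $s$, at distances between a fixed positive number and $6r\theta^n$. Hence $H=0$ on $[0,\infty)$, and $\Phi(kq)=kq^*$ for all $k\ge0$. Since $q^*\neq0$ and $\beta<1$, this contradicts \eqref{eq:holder}.
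\end{proof}

\begin{lemma}\label{lem:anti}
For legal words $v,v'$ and $t\in\R$, the function $\Phi_v(s)+\Phi_{v'}(s+t)$ is not affine on any interval of positive length.
\end{lemma}

\begin{proof}
Suppose that it is affine on $I$, with slope $g$. For large $n$ choose nested $n$-tiles $I_n\subset I$ of $v$, of types $a_n$. Let $b_n$ be the word formed by the $n$-tiles of $v'$ that meet the interior of $I_n+t$. Its length is bounded. By \eqref{eq:self}, there is $t_n\in[0,\ell_{\max}]$ such that $\Phi_{a_n}(s)+\Phi_{b_n}(s+t_n)$ is affine on $[0,\ell(a_n)]$, with slope $g(\lambda/\theta)^n$.

Choose $n<n'$ with $(a_n,b_n)=(a_{n'},b_{n'})=:(a,b)$ and $|t_n-t_{n'}|$ very small. Then $\Phi_b(s+t_n)-\Phi_b(s+t_{n'})$ is affine on $[0,\ell(a)]$, so $t_n=t_{n'}$ by Lemma \ref{lem:noeq}. The two slopes are therefore equal, and $g=0$.

Put $h=n'-n$. The nesting gives a prefix $pa$ of $\zeta^h(a)$ and a prefix $p'b$ of $\zeta^h(b)$ such that $t_{n'}=\theta^ht_n+\ell(p)-\ell(p')$. Let
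\[
s_0=\frac{\ell(p)}{\theta^h-1}\in[0,\ell(a)],\qquad u_0=s_0+t_n=\frac{\ell(p')}{\theta^h-1}.
\]
By \eqref{eq:self}, $\lambda^h\Phi_a(s_0)=\ell(p)^*+\Phi_a(s_0)$, so $\Phi_a(s_0)=s_0^*$. In the same way $\Phi_b(u_0)=u_0^*$. Returning to the original scale, we obtain $s_1\in I$ such that $s_1,t\in\Q(\theta)$ and
\[
\Phi_v(s_1)+\Phi_{v'}(s_1+t)=(2s_1+t)^*.
\]
The same argument in a subinterval avoiding $s_1$ gives a second such point $s_2$. Since $g=0$, we get $(2s_1+t)^*=(2s_2+t)^*$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
A state with four equal components is flat, so $0\in\D$.

Suppose that $\D$ is infinite. By compactness there are a flat state $\omega=(v_i,t_i)$ and flat states $(v_i,t_i+\delta_i^n)$ with $\delta_i^n\to0$ and $\sum_i\sigma_i\delta_i^n\neq0$. We may assume that the pattern of equalities among $\delta^n_1,\dots,\delta^n_4$ does not depend on $n$. Put $G_i(u)=\sigma_i\varphi_{v_i}(t_i+u)$ and fix a closed interval $I$ in the interior of $I_\omega$. After discarding finitely many $n$, the functions
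\[
\sum_iG_i\qquad\text{and}\qquad\sum_i\tau^{\delta_i^n}G_i
\]
are constant on a fixed neighborhood of $I$, and all the $\delta_i^n$ are as small as we wish.

Assume first that some $\delta_k^n$ differs from the other three. Consider the vectors $w_n=(\tau^{\delta_i^n})_{i=1}^4$ over the fraction field of $\mathcal R$. We claim that their span contains the $k$-th basis vector $\mathbf e_k$. Otherwise there are $Q_i\in\mathcal R$ with $Q_k\ne0$ and $\sum_iQ_i\tau^{\delta_i^n}=0$ for all $n$. Let $r$ be a shift occurring in $Q_k$. The term $\tau^{r+\delta_k^n}$ must cancel against some $\tau^{r'+\delta_i^n}$, where $i\ne k$ and $r'$ occurs in $Q_i$. For large $n$ this forces $r=r'$ and $\delta_k^n=\delta_i^n$, which proves the claim by contradiction.

By Cramer's rule, $Q\mathbf e_k=\sum_nQ'_nw_n$ with at most four terms, where $Q\ne0$ and the $Q_n'$ are minors. Their radii are at most $4\sup_{i,n}|\delta_i^n|$. Then $QG_k=\sum_nQ_n'\sum_i\tau^{\delta_i^n}G_i$ is constant on $I$, contrary to Lemma \ref{lem:noeq}.

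So each $\delta_i^n$ equals another one. Since $\sum_i\sigma_i\delta_i^n\ne0$, the only possibility is $\delta_1^n=\delta_4^n\ne\delta_2^n=\delta_3^n$. Put $H=G_1+G_4$. Then $\tau^{\delta_1^n}H-\tau^{\delta_2^n}H$ is constant on $I$. For each small $h$, the continuous function $H(u+h)-H(u)$ therefore has arbitrarily small periods on a fixed subinterval of $I$, and so is constant there. Thus $H$ is affine on an interval, contrary to Lemma \ref{lem:anti}. This proves that $\D$ is finite.

Finally, let $\mathcal B$ be the finite set of sums $\sum_i\sigma_i\ell(p_i)$, where each $p_i$ is a proper prefix, possibly empty, of the image of a letter. Applying $\zeta$ to a flat state $(v_i,t_i)$ and recentering gives, by \eqref{eq:self}, a flat state with $t_i'=\theta t_i-\ell(p_i)$. So for every $a\in\D$ there is $d\in\mathcal B$ with $\theta a-d\in\D$. Iterating, two elements of the resulting sequence coincide. This is a linear equation for $a$ over $\Q(\theta)$, with leading coefficient $\theta^h-\theta^{h'}\ne0$. Hence $a\in\Q(\theta)$.
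\end{proof}

Let $\mathcal C=\{\theta a'-a-d: a,a'\in\D,\ d\in\mathcal B\}$. Fix $\eta>0$ such that every nonzero element of $\mathcal C$ has modulus greater than $(\theta+1)\eta$. By compactness there is $\nu>0$ such that
\begin{equation}\label{eq:osc}
\dist(\Delta(\omega),\D)\ge\eta\quad\Longrightarrow\quad\diam F_\omega(I_\omega)\ge4\nu .
\end{equation}

\section{Matchings between pairs of substitutive sequences}\label{sec:match}

This section proves the following estimate. It does not require weak mixing.

\begin{theorem}\label{thm:ball}
Let $\zeta$ be a primitive substitution satisfying \eqref{H}. There are $m\ge1$ and $\varepsilon_0>0$ such that, for all large $N$ and all $x,\bar x,\bar y\in X$,
\[
\mu\bigl\{y\in X:\bar f_N^{P_m\times P_m}\bigl((x,y),(\bar x,\bar y)\bigr)<\varepsilon_0\bigr\}\le N^{\alpha-1}\exp\bigl(C(\log\log N)^2\bigr).
\]
\end{theorem}

The constant $\varepsilon\in(0,1/2)$ below is chosen in Lemma \ref{lem:noise}, and $\varepsilon_0=\varepsilon^2/3$. The level $m$ is chosen last, and no other constant depends on it. We fix four points with $\bar f_N^{P_m\times P_m}((x,y),(\bar x,\bar y))<\varepsilon_0$.

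\subsection{Renormalization of a matching}

\begin{lemma}\label{lem:pi}
There are a set $G\subset[0,N)\cap\Z$ with $|G|\ge(1-\varepsilon)N$ and a map $\pi\colon\Z\to\Z$ such that
\begin{equation}\label{eq:pi}
|\pi(s)-\pi(s')-(s-s')|\le\varepsilon|s-s'|+1\qquad(s,s'\in\Z).
\end{equation}
Moreover, for $s\in G$ we have $0\le\pi(s)<N$, and the pairs $(S^sx,S^sy)$ and $(S^{\pi(s)}\bar x,S^{\pi(s)}\bar y)$ lie in the same atom of $P_m\times P_m$.
\end{lemma}

\begin{proof}
Take an optimal matching $(i_h,j_h)$ and put $g_h=j_h-i_h$. Then $\sum_h|g_{h+1}-g_h|\le2\varepsilon_0N$. Call $h$ \emph{bad} if $\sum_{h\le k<h'}|g_{k+1}-g_k|>\varepsilon(h'-h)$ for some $h'>h$. Covering the bad indices from left to right by disjoint intervals $[h,h')$ of this kind shows that there are at most $2\varepsilon_0N/\varepsilon$ of them.

Let $G$ consist of the $i_h$ with $h$ not bad. The function $i_h\mapsto g_h$ is $\varepsilon$-Lipschitz on $G$. Extend it to an $\varepsilon$-Lipschitz function $g\colon\Z\to\R$ and put $\pi(s)=s+\lfloor g(s)\rfloor$.
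\end{proof}

Let $n$ be the largest integer with $2\max_a|\zeta^n(a)|\le N$. Then $[0,N)$ contains an $n$-block $J$ of $x$, and $|J|\ge cN$. We take $\varepsilon$ small enough that $|G\cap J|\ge|J|/2$. A \emph{$j$-cell} is the set of sites of a $j$-block of $x$ inside $J$. Cells are always considered together with their level.

Write $(z_1,z_2,z_3,z_4)=(x,y,\bar x,\bar y)$. For a site $s$, put $s_1=s_2=s$ and $s_3=s_4=\pi(s)$. For $z\in X$, define $\ell_z\colon\Z\to\Q(\theta)$ by letting $\ell_z(0)=0$ and letting $\ell_z(s+1)-\ell_z(s)$ be the weight of the letter of $z$ at $s$. Let $r_j(z,s)$ be the weight of the part of the $j$-block of $z$ containing $s$ that lies strictly before $s$. Define
\[
U(s)=\sum_i\sigma_i\ell_{z_i}(s_i),\qquad R_j(s)=\sum_i\sigma_ir_j(z_i,s_i),\qquad\Delta_j(s)=\theta^{-j}R_j(s).
\]
Since $\sum_i\sigma_is_i=0$, the bounds \eqref{eq:weights} and \eqref{eq:pi} give
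\begin{equation}\label{eq:U}
|U(s)-U(s')|\le C|s-s'|^\gamma,\qquad|U(s)^*-U(s')^*|\le C|s-s'|^\beta .
\end{equation}
The difference $U-R_j$ involves only endpoints of $j$-blocks. Therefore
\begin{equation}\label{eq:UR}
U(s)-U(s')=R_j(s)-R_j(s')+\theta^jv,
\end{equation}
where $v$ is a sum of at most $C(1+\theta^{-j}|s-s'|)$ numbers of the form $\pm\ell(a)$, $a\in\A$.

A $j$-cell is \emph{noisy} if it contains a site $s$ with $\dist(\Delta_j(s),\D)>\eta$.

\begin{lemma}\label{lem:noise}
If $\varepsilon$ is small enough, there are integers $j_0\ge b\ge1$ with the following property. Let $I$ be a noisy $j$-cell with $j\ge j_0$, and let $E\subset I$ satisfy $\diam U(E)^*\le\nu|\lambda|^j$. Then some $(j-b)$-cell inside $I$ is disjoint from $E$.
\end{lemma}

\begin{proof}
Take $s\in I$ with $\dist(\Delta_j(s),\D)>\eta$. Let $v_i$ list the types of the $2L+1$ consecutive $j$-blocks of $z_i$ centered at the one containing $s_i$, and let $t_i=\theta^{-j}r_j(z_i,s_i)$. This is a state $\omega$ with $\Delta(\omega)=\Delta_j(s)$.

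For $s'\in I$ put $u_i=\theta^{-j}(\ell_{z_i}(s_i')-\ell_{z_i}(s_i))$. As $s'$ varies, $u_1$ runs through a $C\theta^{-j}$-dense subset of $I_\omega$. By \eqref{eq:weights} and \eqref{eq:pi}, $|u_i-u_1|\le C(\varepsilon+\theta^{(\gamma-1)j})$. By the definition of $\Phi_{v_i}$,
\[
\lambda^{-j}\bigl(U(s')-U(s)\bigr)^*=\sum_i\sigma_i\bigl(\varphi_{v_i}(t_i+u_i)-\varphi_{v_i}(t_i)\bigr).
\]
For small $\varepsilon$ and large $j$, it follows from \eqref{eq:holder} and \eqref{eq:osc} that $I$ contains two sites at which $U^*$ differs by at least $3\nu|\lambda|^j$. By \eqref{eq:U}, we can fix $b$ so that $U^*$ oscillates by at most $\nu|\lambda|^j/2$ on each $(j-b)$-cell. Then $E$ cannot meet the $(j-b)$-cells of both sites.
\end{proof}

A \emph{hole} of a noisy $j$-cell $I$ is a $(j-b)$-cell inside $I$. It contains at least $c_0|I|$ sites, for a constant $c_0\in(0,1)$. We shall take $m\ge j_0$. Given a cell $I$ of level $j$ and a site $s\in I$, the \emph{list of $s$} consists of the noisy cells containing $s$ with level in $[m,j]$, numbered by decreasing level.

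\begin{lemma}\label{lem:holes}
Choose a hole in every noisy cell of level at least $m$. Let $I$ be a cell and let $k\ge0$, $K\ge1$ be integers. Consider the sites $s\in I$ whose list has at least $k+K$ terms and which lie in none of the holes of the terms $k+1,\dots,k+K$. There are at most $(1-c_0)^{K/b}|I|$ such sites.
\end{lemma}

\begin{proof}
For $0\le h<K/b$, let $W_h$ be the set of $s\in I$ whose list has a term numbered $k+1+hb$ and which avoid the holes of the terms $k+1+h'b$ with $h'<h$. The levels of these terms drop by at least $b$ each time. Hence $W_h$ is a disjoint union of cells, each of which is the term $k+1+hb$ for all its sites. Removing their holes multiplies $|W_h|$ by at most $1-c_0$. What remains contains $W_{h+1}$ and the set in the statement.
\end{proof}

\subsection{Sites with few defects}

Let $a_j(s)$ be an element of $\D$ nearest to $\Delta_j(s)$. We have $R_0=0$, so $a_0=0$. Also $R_{j+1}(s)=R_j(s)+\theta^jd_j(s)$ with $d_j(s)\in\mathcal B$. Put
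\[
c_j(s)=\theta a_{j+1}(s)-a_j(s)-d_j(s)\in\mathcal C .
\]
Telescoping gives
\begin{equation}\label{eq:exp}
R_j(s)=\theta^ja_j(s)-\sum_{h<j}c_h(s)\theta^h .
\end{equation}
We say that $h$ is a \emph{defect} of $s$ if $c_h(s)\neq0$. Since
\[
c_h=\theta(a_{h+1}-\Delta_{h+1})-(a_h-\Delta_h),
\]
the choice of $\eta$ implies:
\begin{equation}\label{eq:defect}
\text{if $h$ is a defect of $s$, then the $h$-cell or the $(h+1)$-cell of $s$ is noisy.}
\end{equation}
If $s\in G$, then $R_j(s)=0$ for $j\le m$, so $s$ has no defect below $m$.

For a constant $\kappa>0$, fixed in the next lemma, let $E_j$ be the set of sites of $J$ with at most $\kappa\log j$ defects $h<j$. By \eqref{eq:exp}, $R_j(E_j)$ is contained in a set $\mathcal V_j\subset\Q(\theta)$, depending only on $j$, with
\begin{equation}\label{eq:V}
|\mathcal V_j|\le\exp(C\log^2j)\qquad(j\ge2).
\end{equation}

\begin{lemma}\label{lem:gap}
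There is $\kappa>0$ such that, for all large $j$ and every $j$-cell $I$,
\[
\diam U(E_j\cap I)^*\le\nu|\lambda|^j.
\]
\end{lemma}

\begin{proof}
Let $s,s'\in E_j\cap I$ and $w=U(s)-U(s')$. By \eqref{eq:UR} and \eqref{eq:exp}, $w=\sum_{h=0}^je_h\theta^h$. The $e_h$ lie in a finite subset of $\Q(\theta)$ that depends only on $\zeta$ and $\lambda$, and at most $2\kappa\log j$ of those with $h<j$ are nonzero. By \eqref{eq:U}, $|w|\le C\theta^{\gamma j}$.

Let $A$ be a large integer and take $\kappa=1/(4\log A)$. The intervals $[j-A^{p+1},j-A^p)$ with $0\le p\le2\kappa\log j$ are disjoint, so $e_h$ vanishes on one of them. Put $t=A^p$ for that interval. Then $At\le A\sqrt j\le(1-\gamma)j$ for large $j$. The upper part $w_1=\sum_{h\ge j-t}e_h\theta^h$ therefore satisfies
\[
|w_1|\le|w|+C\theta^{j-At}\le C\theta^{j-At}.
\]
If $w_1\ne0$, Lemma \ref{lem:sep}(2) gives $|w_1|\ge\theta^{j-t}B^{-t-1}$. For large $A$ these bounds are incompatible for every $t\ge1$. So $w_1=0$, and
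\[
|w^*|=\Bigl|\sum_{h<j-At}e_h^*\lambda^h\Bigr|\le C|\lambda|^{j-A},
\]
which is at most $\nu|\lambda|^j$ for large $A$.
\end{proof}

\begin{lemma}\label{lem:values}
There is $\delta>0$ such that, for all large $i$ and every cell $I$ of level at most $(1+\delta)i$, the function $U$ takes at most $|\mathcal V_i|$ values on $E_i\cap I$.
\end{lemma}

\begin{proof}
Let $s,s'\in I$ satisfy $R_i(s)=R_i(s')$. By \eqref{eq:UR}, $U(s)-U(s')=\theta^iv$, where $v$ is a sum of at most $C\theta^{\delta i}$ numbers $\pm\ell(a)$. If $v\neq0$, then Lemma \ref{lem:sep}(1) and \eqref{eq:U} give
\[
c\,\theta^{(1-\delta(D-1))i}\le|U(s)-U(s')|\le C\theta^{\gamma(1+\delta)i}.
\]
Choose $\delta$ with $1-\delta(D-1)>\gamma(1+\delta)$. For large $i$ we must then have $v=0$. So $R_i$ determines $U$ on $I$.
\end{proof}

\begin{proposition}\label{prop:sparse}
If $m$ is large enough and $n>m$, then $G\cap E_n\neq\emptyset$.
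\end{proposition}

\begin{proof}
Every site of $G\cap J$ lies in $E_m$. For $s\in(G\cap J)\setminus E_n$, let $j(s)$ be the least $j\in(m,n]$ with $s\notin E_j$. Define $i_0=m$ and $i_{p+1}=\min(n,\lfloor(1+\delta)i_p\rfloor)$, stopping at $n$. For large $m$, we have $i_p\ge m(1+\delta/2)^p$ as long as $i_p<n$.

Fix $p$, write $i=i_p$, and let $I$ be an $i_{p+1}$-cell. We count the sites $s\in I$ with $i<j(s)\le i_{p+1}$. They all lie in $E_i$. Put $H=\lceil\log^3i\rceil$.

First consider those whose list has at least $H$ terms. By Lemma \ref{lem:values}, they lie in at most $|\mathcal V_i|$ level sets of $U$. For each level set, Lemma \ref{lem:noise} lets us choose all the holes disjoint from it. By Lemma \ref{lem:holes} with $k=0$ and by \eqref{eq:V}, the proportion of these sites in $I$ is at most
\[
\exp(C\log^2i)\,(1-c_0)^{H/b}.
\]

Now consider those whose list has fewer than $H$ terms. By Lemmas \ref{lem:gap} and \ref{lem:noise}, we can choose in every noisy cell of level $j\ge m$ a hole disjoint from $E_j$. A site $s$ under consideration has more than $\kappa\log i$ defects in $[m,j(s))$. By \eqref{eq:defect}, it lies in at least $K=\lfloor\frac\kappa2\log i\rfloor-1$ noisy cells with level in $[m,j(s))$. For each such level $j$ we have $s\in E_j$, so $s$ avoids the hole. These cells are consecutive in the list of $s$, and they are preceded by some number $k<H$ of terms. Applying Lemma \ref{lem:holes} for each $k$, the proportion of these sites in $I$ is at most
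\[
H(1-c_0)^{K/b}.
\]

Both proportions are at most $Ci^{-c}$. Summing over $I$ and $p$, we get
\[
|(G\cap J)\setminus E_n|\le C\sum_{p:\,i_p<n}i_p^{-c}\,|J|\le Cm^{-c}|J|.
\]
For large $m$ this is less than $|J|/2\le|G\cap J|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Fix $m$ as in Proposition \ref{prop:sparse}, let $N$ be large, and take $s\in G\cap E_n$. Let $p(z,s)\in\Z_{\ge0}$ be the position of $s$ in its $n$-block of $z$. Since $R_n(s)\in\mathcal V_n$, the last bound in \eqref{eq:weights} shows that $\sum_i\sigma_ip(z_i,s_i)$ is within $CN^\alpha(\log N)^C$ of $\Tr\mathcal V_n$.

As $0\le s_i<N$, the number $p(z_i,0)+s_i-p(z_i,s_i)$ is the total length of at most $C$ blocks of level $n$. So it belongs to a set of size at most $C$ that depends only on $N$. Recall that $\sum_i\sigma_is_i=0$ and $n\le C\log N$. It follows that
\[
p(x,0)-p(y,0)-p(\bar x,0)+p(\bar y,0)
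\]
belongs to a set of at most $N^\alpha\exp(C(\log\log N)^2)$ integers that depends only on $N$.

Given $x,\bar x,\bar y$, this leaves at most that many values for $p(y,0)$. Each value is taken on a set of measure at most $\mu\{y:p(y,0)=0\}\le C/N$.
\end{proof}

\section{Applications to Kakutani equivalence}\label{sec:app}

\subsection{Ratner's invariant of Cartesian powers}
We equip $X^k$ with the product measure $\mu^{\otimes k}$.

\begin{theorem}\label{thm:invariant}
Let $\zeta$ be a primitive substitution satisfying \eqref{H}. For every $k\ge1$,
\[
e(S^{\times k})\le k-1\qquad\text{and}\qquad e(S^{\times(k+1)})\ge e(S^{\times k})+1-\alpha .
\]
In particular, $e(S^{\times k})=k-1$ if every eigenvalue of $M$ outside the unit circle is conjugate to $\theta$.
\end{theorem}

\begin{proof}
We begin with the upper bound. If two labelled partitions differ on a set of measure $\varepsilon^2$, then outside a set of measure $\varepsilon$ their names differ in at most $\varepsilon N$ places. So it suffices to consider partitions into cylinders.

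Every legal word of length $4N$ occurs in some $\zeta^{n'}(ab)$ with $\theta^{n'}\le CN$, so there are $O(N)$ of them. Given a point of $X^k$, choose such an occurrence for the restriction of its first coordinate to $[-N,3N)$. Shift the point by less than $\varepsilon N$, so that the origin sits at a multiple of $\lceil\varepsilon N\rceil$ in that occurrence. This moves its name by less than $\varepsilon$ in $\bar f$, and the shifted points have only $O_\varepsilon(N^{k-1})$ names of length $N$. Hence $e(S^{\times k})\le k-1$.

For the lower bound, let $P$ be a finite partition of $X^k$. Let $Q$ be the partition of $X^k\times X$ generated by $P$ and by $P_m$ on the first and last coordinates. Let $\varepsilon<\varepsilon_0$. Take $K=K_N(Q,\varepsilon)$ balls of radius $\varepsilon$ that cover measure greater than $1-\varepsilon$. The projection of each ball to $X^k$ lies in an $\bar f^P_N$-ball of radius $\varepsilon$. By Theorem \ref{thm:ball}, each fiber of each ball over $X^k$ has measure at most $\phi=N^{\alpha-1+o(1)}$.

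The points of $X^k$ whose fiber is at least half covered have measure at least $1-2\varepsilon$. Each of them lies in at least $1/(2\phi)$ of the projections. Keep each projection independently with probability $q=2\phi\log(1/\varepsilon)$, which is less than $1$ for large $N$. The expected number kept is $qK$, and the expected uncovered measure is at most $3\varepsilon$. By Markov's inequality, some outcome keeps at most $3qK$ projections and leaves measure at most $9\varepsilon$ uncovered. Thus
\[
K_N(P,10\varepsilon)\le N^{\alpha-1+o(1)}K_N(Q,\varepsilon),
\]
and the second inequality follows. Under the last hypothesis $\alpha=0$, and the two inequalities give $e(S^{\times k})=k-1$.
\end{proof}

If $S$ is weakly mixing, then all its Cartesian powers are ergodic and have zero entropy. Theorem \ref{thm:invariant} and Lemma \ref{lem:ratner} give our main conclusion.

\begin{corollary}\label{cor:main}
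Let $\zeta$ be a weakly mixing primitive substitution satisfying \eqref{H}. Then $S^{\times k}$ and $S^{\times l}$ are Kakutani equivalent only if $k=l$, and $S^{\times k}$ is not loosely Bernoulli for any $k\ge2$.
\end{corollary}

\subsection{Examples}

\begin{example}[A substitution on two letters]
Let $\zeta\colon a\mapsto abbb,\ b\mapsto a$. Its eigenvalues $(1\pm\sqrt{13})/2$ are conjugate and lie outside the unit circle. So \eqref{H} holds and $\alpha=0$.

To see that $S$ is weakly mixing, put $h_n=|\zeta^n(a)|$. Then $h_{n+1}=h_n+3h_{n-1}$, and consecutive terms are coprime. Since $aa$ is legal, Host's criterion \cite{Ho} shows that an eigenvalue $e^{2\pi it}$ must satisfy $th_n\to0$ modulo $1$. The differences between $th_n$ and the nearest integers eventually satisfy the same recurrence. Both of its roots are expanding, so these differences eventually vanish, and $t\in\Z$.

Hence $e(S^{\times k})=k-1$, and the powers of $S$ lie in distinct Kakutani classes.
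\end{example}

\begin{example}[Interval exchanges]\label{ex:iet}
An interval exchange $T$ is of \emph{periodic type} if Rauzy induction returns to a rescaled copy of $T$, with a primitive period matrix. Its natural coding is a measurable isomorphism with the subshift of a primitive substitution, whose incidence matrix is the period matrix up to transposition. So Corollary \ref{cor:main} holds for every weakly mixing $T$ of periodic type whose period matrix satisfies \eqref{H}.

Ya. Sinai and C. Ulcigrai \cite{SU} constructed a weakly mixing exchange of four intervals of periodic type whose matrix has the irreducible characteristic polynomial $t^4-7t^3+13t^2-7t+1$. Two of its roots exceed $1$. For this exchange, $e(T^{\times k})=k-1$ for all $k\ge1$.
\end{example}

Hypothesis \eqref{H} is what makes the function $\Phi_v$ continuous, and our argument depends on this at every step. This leaves the following question.

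\begin{question}
Are the Cartesian powers of every weakly mixing primitive substitution pairwise Kakutani inequivalent? Under \eqref{H}, is $e(S^{\times k})=k-1$ also when $\alpha>0$?
\end{question}

\end{document}
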